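\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\extw}{\widetilde{W}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\Wo}{\widetilde{W}^{\circ}_{\chi}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
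\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vect}{Vect}

\title{The associator of monodromic affine Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 22E67, 14F08}
\keywords{Affine Hecke categories, endoscopy, affine pinnings, $3$-cocycles, quantum Langlands duality}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group, and let $\chi$ be a character sheaf on an Iwahori subgroup of its loop group, or of a central extension of the loop group. The blocks of the Hecke category of $\chi$ form a group $\Om_\chi$, and convolution defines a class in $H^3(\Om_\chi,\overline{\Q}_l^\times)$. We compute this class for all $G$ and $\chi$. It is a cup product with the class of the stabilizer of an affine pinning. It vanishes for every $\chi$ if and only if the Kottwitz homomorphism has a section that preserves an affine pinning, and we determine all groups with this property. The class is non-trivial for $(SL_2\times Sp_4)/\mu_2$ and a quadratic $\chi$. This is a counterexample to the semidirect product decomposition stated by Dhillon, Li, Yun and Zhu. We prove the corrected statement for semisimple complexes: they form the crossed product of a Soergel category with $\Om_\chi$, twisted by our class. As an application, we show that this twisted category is invariant under quantum Langlands duality.
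\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Hecke categories and their blocks}
Let $k=\overline{\mathbb F}_p$ with $p$ odd, and let $E=\overline{\Q}_l$ with $l\neq p$. Let $G$ be a connected reductive group over $k$, with maximal torus $T$, Weyl group $W$, extended affine Weyl group $\extw$ and dual group $G^\vee$. Let $\cG$ be either the loop group $LG$ or a central extension of $LG$ by $\Gm$. We write $\tT\subset\tI\subset\cG$ for the preimages of $T$ and of the standard Iwahori subgroup.

Fix a character sheaf $\chi$ on $\tT$. The \emph{monodromic affine Hecke category} $D_\chi$ consists of the $E$-complexes on $\cG$ that are $(\tI,\chi)$-equivariant on both sides. It is monoidal under convolution. It is the geometric counterpart of the Hecke algebra of a depth zero principal series block of a $p$-adic group, or of a metaplectic cover.

The simple perverse sheaves $\IC_w$ in $D_\chi$ are indexed by the stabilizer of $\chi$ in $\extw$. This stabilizer has the form
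\[
\extw_\chi=\Wo\rtimes\Om_\chi,
\]
where $\Wo$ is a Coxeter group. The category $D_\chi$ is a direct sum of blocks, one for each element of $\Om_\chi$. For $x,y\in\Om_\chi$ we can choose an isomorphism $m_{x,y}\colon\IC_x*\IC_y\ra\IC_{xy}$. Then
\begin{equation}\label{eq:c}
m_{x,yz}\circ(1*m_{y,z})=c(x,y,z)\;m_{xy,z}\circ(m_{x,y}*1)
\end{equation}
for a $3$-cocycle $c$. Its class
\[
c_\chi\in H^3(\Om_\chi,E^\times)
\]
is independent of the choices. We call it the \emph{associator} of $\chi$.

If $\chi$ is trivial, the $\IC_x$ are constant sheaves on cosets of $\tI$, and $c_\chi$ is trivial. The analogous class for a connected reductive group is always trivial, by a theorem of Lusztig and Yun \cite{LY21}, but this depends on a cancellation. Take $SL_2$ and the non-trivial quadratic $\chi$, so that $\Om_\chi=\{1,s\}$. Then $c(s,s,s)$ is a product of two signs. One is $-1$ because $s$ negates the simple root. The other is $-1$ because the lifts of $s$ have square $-\Id$.

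\subsection{The problem}
The neutral block of $D_\chi$ is well understood. To describe the whole category, one has to know $c_\chi$. Is it always trivial?

The main theorem of Dhillon, Li, Yun and Zhu \cite[\S1.2]{DLYZ} asserts that it is. They state that the Hecke category is an untwisted semidirect product of $\Om_\chi$ with the neutral block. On the other hand, Li \cite{Li26} found groups for which the components of $LG$ cannot be lifted compatibly with an affine pinning. One of them is
\[
G=(SL_2\times Sp_4)/\mu_2.
\]
We show that the Hecke category detects this failure. For this $G$ and a suitable quadratic $\chi$, the group $\Om_\chi$ contains an involution of length one that lifts to an involution in $LG$. The first sign above is still $-1$, but the second is now $+1$. So $c_\chi$ is not trivial (Example~\ref{exmp:main}).

\subsection{Main results}
Let $\Om\cong\pi_1(G)$ be the group of length zero elements of $\extw$, and let $\kappa\colon\extw\ra\Om$ be the projection. The stabilizer $\tOm$ of an affine pinning is a central extension
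\begin{equation}\label{eq:pinned}
1\ra Z(G)(k)\ra\tOm\ra\Om\ra1
\end{equation}
(Section~\ref{subsec:pinning}). Let $e\colon\Om\times\Om\ra Z(G)(k)$ be a $2$-cocycle of this extension.

Fix an embedding $k^\times\subset E^\times$. Then $\chi$ is given by a rational character $\xi$ of $\tT$, and there is a second homomorphism
\[
\kappa^\vee\colon\extw_\chi\ra\pi_1(G^\vee)=\X^*(Z(G)),\qquad x\mapsto[x\xi-\xi].
\]
Let $\cI$ be the set of simple factors of $G$ of type $B_{2m}$ or $C_{2m}$, with $m\geq1$. For $i\in\cI$, the adjoint groups of the $i$-th factors of $G$ and of $G^\vee$ have fundamental group $\Z/2\Z$. If $\om$ lies in $\pi_1(G)$ or in $\pi_1(G^\vee)$, we write $\om_i\in\{0,1\}$ for its image there. We put $\kappa_i(x)=\kappa(x)_i$ and $\kappa_i^\vee(x)=\kappa^\vee(x)_i$.

\begin{introthm}\label{thm:A}
Let $\cG$ and $\chi$ be arbitrary.
\begin{enumerate}[(1)]
\item The associator $c_\chi$ is the class of the cocycle
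\[
(x,y,z)\mapsto\big\langle\kappa^\vee(x),\,e(\kappa(y),\kappa(z))\big\rangle.
\]
\item It is also the class of the cocycle
\begin{equation}\label{eq:explicit}
(x,y,z)\mapsto\prod_{i\in\cI}(-1)^{\kappa_i^\vee(x)\,\kappa_i(y)\,\kappa_i(z)}.
\end{equation}
\end{enumerate}
\end{introthm}

Part (1) is proved in Section~\ref{subsec:proofA}, and part (2) in Section~\ref{subsec:e}.

\subsection*{Vanishing}
Following \cite{Li26}, we call $G$ \emph{pinnable} if \eqref{eq:pinned} splits for some affine pinning. This turns out to be exactly the condition that the Hecke categories need.

\begin{introthm}\label{thm:B}
The following conditions on $G$ are equivalent.
\begin{enumerate}[(a)]
\item The associator $c_\chi$ is trivial for every $\cG$ and every $\chi$.
\item The associator $c_\chi$ is trivial for $\cG=LG$ and every $\chi$ with trivial square.
\item The sum $\sum_{i\in\cI}\om_i\,\om^\vee_i$ is even for all $\om\in\pi_1(G)$ and $\om^\vee\in\pi_1(G^\vee)$ of order $2$.
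\item $G$ is pinnable.
\end{enumerate}
\end{introthm}

See Section~\ref{subsec:proofB}. So the semidirect product decomposition of \cite{DLYZ} fails for every group that is not pinnable. For the same reason, $D_\chi$ is in general not the ordinary affine Hecke category of a disconnected endoscopic group, as was proposed in \cite[\S1.2]{DLYZ}. The precise statements are in Corollary~\ref{cor:DLYZ}.

\subsection*{Endoscopy for all blocks}
The associator is the only correction needed for semisimple complexes. Let $\cH_\chi\subset D_\chi$ be the category of even semisimple complexes, with their graded Hom spaces. Every semisimple complex has the form $\cF\oplus\cF'[1]$ with $\cF,\cF'\in\cH_\chi$. Let $\cS_\chi$ be the even part of the Soergel category of $\Wo$, acting on $\X_*(\tT)\otimes E$. These categories and the crossed product below are defined in Section~\ref{subsec:soergel}.

\begin{introthm}\label{thm:C}
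Let $c$ be the cocycle \eqref{eq:explicit}. There is an equivalence of graded monoidal categories
\[
\cS_\chi\rtimes_c\Om_\chi\ \cong\ \cH_\chi.
\]
It sends $\cS_\chi$ onto the neutral block of $\cH_\chi$, and it sends $x\in\Om_\chi$ to $\IC_x$.
\end{introthm}

This is proved in Section~\ref{sec:endoscopy}.

\subsection*{Duality}
Quantum Langlands duality relates $G$ at level $b$ to $G^\vee$ at level $-b^{-1}$. Gaitsgory conjectured that it matches the affine Hecke categories, and in \cite[\S1.3]{DLYZ} this is deduced from the semidirect product decomposition. Since the associator can be non-trivial, one has to compare the associators on the two sides. Dual pairs are defined in Section~\ref{sec:duality}.

\begin{introthm}\label{thm:D}
\begin{enumerate}[(1)]
\item Let $(\cG,\xi)$ and $(\cG^\vee,\xi^\vee)$ be dual. Then there is an isomorphism $\Om_\chi\cong\Om_{\chi^\vee}$ that takes $c_\chi$ to $c_{\chi^\vee}$, and there is an equivalence of graded monoidal categories $\cH_\chi\cong\cH_{\chi^\vee}$.
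\item If $\xi$ is fixed by $W$, then $c_\chi$ is trivial, for every $G$ and every level.
\end{enumerate}
\end{introthm}

Part (2) covers the case where $\chi$ comes from the level alone. So our counterexample does not contradict the metaplectic Satake equivalence stated in \cite{DLYZ}. Nor does it contradict their description of the neutral block.

\subsection*{The scope}
Theorems~\ref{thm:A} and~\ref{thm:B} concern an invariant of the full derived category $D_\chi$. The equivalences in Theorems~\ref{thm:C} and~\ref{thm:D} are for semisimple complexes. We do not extend them to derived categories. We also do not treat modular coefficients or twisted loop groups.

\subsection{Idea of the proof}
Let $N\subset\cG$ be the group of monomial elements. We restrict sheaves to $N$, keeping the equivariance under $\tT$. This functor commutes with the convolution of the sheaves $\IC_x$ up to equivariant Euler classes, which are products of roots. Their coboundary is a sign. So $c_\chi$ is the product of this sign and the associator of $N$, and the latter is determined by the extension of $\extw$ by $\tT$ (Proposition~\ref{prop:local}).

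The cocycle of this extension has two factors. One comes from Tits' lifts, and the other is $e$. The first factor cancels the sign, by an explicit coboundary made from the function $r\mapsto(-1)^{\lfloor r\rfloor}$. What remains is Theorem~\ref{thm:A}.

For Theorem~\ref{thm:C}, we use that Soergel categories have no unexpected automorphisms (Lemma~\ref{lem:rigid}). This lets us glue the equivalences of Lusztig and Yun for the Levi quotients of parahoric subgroups. It also determines the action of $\Om_\chi$ on the neutral block.

\subsection{Earlier work}
Endoscopy for Hecke categories of reductive groups is due to Lusztig and Yun \cite{LY20}. They isolated the two contributions to the associator, and in \cite{LY21} they proved that these cancel, using a Whittaker model. Yun \cite{Yun19} described the sign contribution by a $3$-cocycle that is defined for every Coxeter group. Proposition~\ref{prop:local} is the affine form of these computations.

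For loop groups, the neutral block was treated by Li \cite{Li24}, by Sandvik \cite{Sa25,Sa26} and in \cite{DLYZ}. So Proposition~\ref{prop:neutral} is essentially known. We prove it in the form that we need. Checking the relations of the Soergel category on subgroups of finite type is the method of Riche and Williamson \cite{RW18}.

The extension \eqref{eq:pinned} appears in \cite{DLYZ} and is the subject of \cite{Li26}, where pinned lifts are suggested as an approach to the non-neutral blocks. The special role of the types $B_{2m}$ and $C_{2m}$, a lattice criterion for pinnability, and the duality between the extensions for $G$ and $G^\vee$ were found there. Theorem~\ref{thm:A}(2) uses the section of the Kottwitz homomorphism constructed in that paper.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the groups and the categories. In Section~\ref{sec:associator} we compute the associator by restriction to $N$. Section~\ref{sec:pinnable} makes the answer explicit, proves Theorem~\ref{thm:B} and gives the counterexample. Theorem~\ref{thm:C} is proved in Section~\ref{sec:endoscopy}, and Theorem~\ref{thm:D} in Section~\ref{sec:duality}.

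\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. Lemma~\ref{lem:alternating} and formula \eqref{eq:transport} are the sources of the two signs in the introduction.

\subsection{Loop groups and affine roots}\label{subsec:loop}
Write $\X_*=\X_*(T)$ and $\X^*=\X^*(T)$, and let $Q^\vee$ and $Q$ be the coroot and root lattices. So $\pi_1(G)=\X_*/Q^\vee$ and $\pi_1(G^\vee)=\X^*/Q$. The group $\extw=\X_*\rtimes W$ acts on $V=\X_*\otimes\mathbb R$ by $t^\lambda w\cdot v=wv-\lambda$. Affine roots are affine functions on $V$. We write $a>0$ if $a$ is positive on the fundamental alcove $A$. We have $\extw=\Wa\rtimes\Om$ and $\kappa(t^\lambda w)=[\lambda]$. The length function is denoted by $\ell$.

Let $N\subset\cG$ be the preimage of $N_G(T)(k[t,t^{-1}])$. It is an extension of $\extw$ by the torus $\tT$, with components $N_w=N\cap\tI w\tI$. The homomorphism $SL_2\ra LG$ attached to an affine root $a$ lifts uniquely to $\cG$. So $a$ has a gradient $\bar a\in\X^*\subset\X^*(\tT)$ and a coroot $a^\vee\in\X_*(\tT)$. Both are $\extw$-equivariant in $a$, and both change sign with $a$. The group $\extw$ acts trivially on $\X^*(\tT)/\X^*$.

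For $x,y,z\in\extw$, define finite sets of affine roots
\begin{align*}
\Sigma(x,y)&=\{a>0:\ x^{-1}a<0,\ (xy)^{-1}a>0\},\\
\Sigma(x,y,z)&=\{a\in\Sigma(x,y):\ (xyz)^{-1}a<0\}.
\end{align*}
Then $\ell(x)+\ell(y)-\ell(xy)=2|\Sigma(x,y)|$. The parity of $|\Sigma(x,y,z)|$ is the cocycle of \cite{Yun19}. For a function $f$ from affine roots to an abelian group and a finite set $\Sigma$, put $f(\Sigma)=\prod_{a\in\Sigma}f(a)$.

\begin{lem}\label{lem:alternating}
For every such $f$,
\[
\frac{f(x\Sigma(y,z))\,f(\Sigma(x,yz))}{f(\Sigma(xy,z))\,f(\Sigma(x,y))}=\prod_{a\in\Sigma(x,y,z)}\frac{f(-a)}{f(a)}.
\]
\end{lem}

\begin{proof}
Record the signs of $a$, $x^{-1}a$, $(xy)^{-1}a$ and $(xyz)^{-1}a$. Each of the four sets consists of the roots with one of two sign patterns:
\[
\begin{array}{llll}
x\Sigma(y,z):&({+}{+}{-}{+}),\ ({-}{+}{-}{+});&\quad\Sigma(xy,z):&({+}{+}{-}{+}),\ ({+}{-}{-}{+});\\
\Sigma(x,yz):&({+}{-}{+}{+}),\ ({+}{-}{-}{+});&\quad\Sigma(x,y):&({+}{-}{+}{+}),\ ({+}{-}{+}{-}).
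\end{array}
\]
Everything cancels except $({-}{+}{-}{+})$ in the numerator and $({+}{-}{+}{-})$ in the denominator.
\end{proof}

\subsection{Affine pinnings and Tits' lifts}\label{subsec:pinning}
An affine pinning $\cP$ is a choice of a non-trivial element in the root subgroup of each simple affine root. Let $\tOm$ be the subgroup of $N_G(T)(k[t,t^{-1}])$ that permutes these elements. The kernel of $\tOm\ra\Om$ is $Z(G)(k)$. This map is surjective for adjoint groups by \cite[Corollary~5.4]{Li26}. It is then surjective in general, because $T(k)\ra T^{ad}(k)$ is surjective. This gives \eqref{eq:pinned}. We choose lifts $g_\om\in\tOm$ with $g_1=1$, and define $e$ by
\[
g_\om\,g_{\om'}=e(\om,\om')\,g_{\om\om'}.
\]

The definition of pinnability in \cite{Li26} allows lifts in $N_G(T)(k(\!(t)\!))$. This makes no difference. That group is the semidirect product of $N_G(T)(k[t,t^{-1}])$ with the normal subgroup $\ker(T(k[[t]])\ra T(k))$. If an element preserves $\cP$, then every root is constant, hence trivial, on its component in this normal subgroup. So that component can be dropped.

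The pinning gives elements $n_a\in N$ for the simple affine roots $a$, with $n_a^2=a^\vee(-1)$. They satisfy the braid relations \cite{Ti66}, since each such relation takes place in a reductive subgroup of $\cG$. So reduced expressions define Tits' lifts $n_v$ for $v\in\Wa$. Choose preimages $\tilde g_\om\in N$ of the $g_\om$. Their cocycle $\tilde e$ takes values in $\tT$ and lies over $e$. For $w=v\om\in\extw$ put $n_w=n_v\tilde g_\om$. The next lemma is an affine version of \cite[Lemma~2.1.A]{LS87}.

\begin{lem}\label{lem:tits}
For $x,y\in\extw$ we have
\[
n_x\,n_y\,n_{xy}^{-1}=\tilde e(\kappa(x),\kappa(y))\prod_{a\in\Sigma(x,y)}a^\vee(-1).
\]
\end{lem}

\begin{proof}
First let $x,y\in\Wa$. Both sides are $2$-cocycles with values in $\tT$; for the right side, this is Lemma~\ref{lem:alternating}. By the cocycle identity and induction on $\ell(x)$, it suffices to compare them when $x=s_a$ is simple. Both are $1$ if $\ell(s_ay)>\ell(y)$, and both are $a^\vee(-1)$ otherwise.

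In general, write $x=v\om$ and $y=v'\om'$. Since $g_\om$ preserves $\cP$, we have $\tilde g_\om n_{v'}\tilde g_\om^{-1}=n_{\om v'\om^{-1}}$. The values of $\tilde e$ commute with all $n_a$, and $\Sigma(x,y)=\Sigma(v,\om v'\om^{-1})$. So the formula follows from the first case.
\end{proof}

\subsection{Character sheaves and blocks}\label{subsec:characters}
Let $\xi\in\X^*(\tT)\otimes\Q$, and suppose that $n\xi\in\X^*(\tT)$ for some $n$ prime to $p$. The direct image of $E$ under the $n$-th power map of $\tT$ has a rank one summand $\chi$ whose stalk at $\tau$ is spanned by the function
\[
\varepsilon(\tau)\colon\{u\in\tT:u^n=\tau\}\ra k^\times\subset E^\times,\qquad u\mapsto(n\xi)(u).
\]
This is a character sheaf, and $\varepsilon(\tau)\varepsilon(\tau')=\varepsilon(\tau\tau')$. Every character sheaf arises in this way, and $\chi$ determines $\xi$ modulo $\X^*(\tT)$. Hence
\[
\extw_\chi=\{x\in\extw:x\xi-\xi\in\X^*\}.
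\]
For $x\in\extw_\chi$, there is a unique isomorphism of character sheaves $\chi\cong x^*\chi$. It sends a function $f$ to $f\circ x^{-1}$. So it is given by
\begin{equation}\label{eq:transport}
\varepsilon(\tau)\mapsto(\xi-x^{-1}\xi)(\tau)\cdot\varepsilon(x(\tau)).
\end{equation}

An affine root $a$ is \emph{integral} for $\chi$ if $\langle\xi,a^\vee\rangle\in\Z$. The reflections in the integral roots generate $\Wo$. Let $A_\chi\supset A$ be the chamber cut out by the integral roots, and let $S_\chi$ be the set of reflections in its walls. Then $(\Wo,S_\chi)$ is a Coxeter system \cite[Ch.~V, \S3]{Bou02}. Let $\ell_\chi(w)$ be the number of integral $a>0$ with $w^{-1}a<0$. On $\Wo$ this is the Coxeter length.

We call $w\in\extw$ \emph{minimal} for $\chi$ if $\ell_\chi(w)=0$, that is, if $wA\subset A_\chi$. If $x$ is minimal for $\chi$ and $y$ is minimal for $x^{-1}\chi$, we call $x$ and $y$ \emph{composable}. Then $xy$ is minimal for $\chi$. The factors of a reduced expression of a minimal element are composable. The group $\Om_\chi$ consists of the minimal elements of $\extw_\chi$.

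Since $\extw$ acts trivially on $\X^*/Q$, the map $\kappa^\vee(x)=[x\xi-\xi]=[\xi-x^{-1}\xi]$ is a homomorphism. We have $s_a\xi-\xi=-\langle\xi,a^\vee\rangle\bar a$. So both $\kappa$ and $\kappa^\vee$ are trivial on $\Wo$.

\subsection{Hecke categories}\label{subsec:hecke}
For character sheaves $\chi$ and $\chi'$, consider the constructible complexes on $\cG$ that are $(\tI,\chi)$-equivariant on the left, $(\tI,\chi')$-equivariant on the right, and supported on finitely many double cosets \cite[\S2]{LY20}, \cite[\S3]{Li24}. Convolution is the direct image with compact supports along $\cG\times^{\tI}\cG\ra\cG$. Its unit $\one$ is the local system $\chi$ on $\tI$.

The double coset $\tI w\tI$ carries an equivariant local system of rank one if $\chi=w\chi'$, and no non-zero complex otherwise. Let $K_w$ be the extension by zero of this local system. Put $\Delta_w=K_w[\ell(w)]$, and let $\nabla_w$ and $\IC_w$ be the corresponding costandard and simple perverse sheaves. The character sheaves will be clear from the context.

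We use the following facts from \cite[\S3]{LY20} and \cite[\S5]{Li24}. Their proofs use only the Bruhat decomposition, computations in $SL_2$ and the decomposition theorem, so they apply to $\cG$.

\begin{fact}\label{fact:conv}
Let $s=s_a$ be a simple reflection of $\Wa$.
\begin{enumerate}[(1)]
\item If $\ell(vw)=\ell(v)+\ell(w)$, then $\Delta_v*\Delta_w\cong\Delta_{vw}$ and $\nabla_v*\nabla_w\cong\nabla_{vw}$.
\item If $a$ is not integral, then $\Delta_s\cong\nabla_s$ and $\Delta_s*\Delta_s\cong\one$.
\item If $a$ is integral, then $\IC_s*\Delta_w$ is the middle term of a distinguished triangle. The outer terms are $\Delta_{sw}$ and $\Delta_w[1]$ if $w^{-1}a>0$, and they are $\Delta_w[-1]$ and $\Delta_{sw}$ if $w^{-1}a<0$.
\item A convolution of semisimple complexes is semisimple.
\end{enumerate}
\end{fact}

By (1) and (2), if $x$ is minimal, then $\Delta_x=\IC_x=\nabla_x$ is invertible. Convolution with it takes $\Delta_w$ to $\Delta_{xw}$ and $\nabla_w$ to $\nabla_{xw}$, so it is $t$-exact. Thus
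\begin{equation}\label{eq:clean}
\IC_x*\Delta_w\cong\Delta_{xw},\qquad\IC_x*\nabla_w\cong\nabla_{xw},\qquad\IC_x*\IC_w\cong\IC_{xw}.
\end{equation}
The same holds for convolution on the right.

Let $R=\End^\bullet(\one)=\Sym(\X^*(\tT)\otimes E)$, with generators in degree $2$. Put $\cL_w=K_w|_N$, which is an equivariant local system on $N_w$. The left action of $R$ identifies both $\End^\bullet(K_w)$ and $\End^\bullet(\cL_w)$ with $R$. The right action of $r\in R$ on these objects is the left action of $w(r)$.

\section{The associator}\label{sec:associator}

In this section we prove Theorem~\ref{thm:A}(1). We work with the unshifted sheaves $K_x$. By \eqref{eq:clean}, for composable $x$ and $y$ there are isomorphisms
\[
m_{x,y}\colon K_x*K_y\ra K_{xy}[-2|\Sigma(x,y)|].
\]
For $x,y\in\Om_\chi$ they define the same class $c_\chi$ by \eqref{eq:c}. Indeed, $\IC_x=K_x\otimes E[\ell(x)]$, and the isomorphisms $E[i]\otimes E[j]\cong E[i+j]$ are associative. No Koszul sign appears, because the $m_{x,y}$ have even degree.

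\subsection{Restriction to the normalizer}
Equivariant complexes on $N$ have their own convolution, defined by $N\times^{\tT}N\ra N$. The scheme $N\times^{\tT}N$ is closed in the preimage of $N$ in $\cG\times^{\tI}\cG$. So base change and restriction to this closed subscheme give a natural morphism
\[
\rho\colon(\cF*\cF')|_N\ra\cF|_N*\cF'|_N.
\]
For three complexes, the two iterates of $\rho$ agree, because both are restriction to $N\times^{\tT}N\times^{\tT}N$. We denote this morphism by $\rho_3$.

For composable $x$ and $y$, choose $m_{x,y}$ and an isomorphism $m^N_{x,y}\colon\cL_x*\cL_y\ra\cL_{xy}$. There is a unique $P(x,y)\in R$ with
\begin{equation}\label{eq:P}
m^N_{x,y}\circ\rho=P(x,y)\cdot m_{x,y}|_N.
\end{equation}
For composable $x,y,z$, define scalars $c(x,y,z)$ and $c^N(x,y,z)$ by \eqref{eq:c}, using $m$ and $m^N$ respectively. By \eqref{eq:P} and the naturality of $\rho$,
\begin{align*}
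m^N_{x,yz}\circ(1*m^N_{y,z})\circ\rho_3&=x(P(y,z))\,P(x,yz)\cdot\big(m_{x,yz}\circ(1*m_{y,z})\big)|_N,\\
m^N_{xy,z}\circ(m^N_{x,y}*1)\circ\rho_3&=P(x,y)\,P(xy,z)\cdot\big(m_{xy,z}\circ(m_{x,y}*1)\big)|_N.
\end{align*}
Comparing the two lines, we get an identity in $R$:
\begin{equation}\label{eq:key}
c(x,y,z)\;x(P(y,z))\,P(x,yz)=c^N(x,y,z)\;P(x,y)\,P(xy,z).
\end{equation}

\begin{lem}\label{lem:euler}
For composable $x$ and $y$, the element $P(x,y)$ is a non-zero scalar multiple of
\[
\Eu(x,y)=\prod_{a\in\Sigma(x,y)}\bar a.
\]
\end{lem}

\begin{proof}
We write $\doteq$ for equality up to $E^\times$. By \eqref{eq:key},
\[
x(P(y,z))\,P(x,yz)\doteq P(x,y)\,P(xy,z).\tag{$*$}
\]
By Lemma~\ref{lem:alternating}, $\Eu$ satisfies the same relation.

Suppose $\ell(xy)=\ell(x)+\ell(y)$. Then $\tI x\tI\times^{\tI}\tI y\tI\ra\tI xy\tI$ is an isomorphism, and it identifies $N_x\times^{\tT}N_y$ with $N_{xy}$. So $\rho$ is an isomorphism, and $P(x,y)\doteq1=\Eu(x,y)$.

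Next let $x=y=s=s_a$ be simple. The preimage of $\tT$ in $\tI s\tI\times^{\tI}\tI s\tI$ is $\mathbb A^1\times\tT$, where $\mathbb A^1=\tI s\tI/\tI$. The torus acts on this line through $\bar a$, and $N_s\times^{\tT}N_s$ is $\{0\}\times\tT$. The local system is constant along the line, since it is equivariant for the root subgroup of $a$. So $\rho$ is induced by the restriction map
\[
H^\bullet_{c,\tT}(\mathbb A^1)\ra H^\bullet_{\tT}(\{0\}).
\]
This map sends the Thom class to the Euler class $\pm\bar a$. Hence $P(s,s)\doteq\bar a$.

If $\ell(sy)<\ell(y)$, we apply $(*)$ to $(s,s,sy)$ and get $P(s,y)\doteq\bar a=\Eu(s,y)$. So the lemma holds when $x$ is simple or has length zero. In general, write $x=sx'$ with $\ell(x')<\ell(x)$. Then $(*)$ for $(s,x',y)$ gives $P(x,y)\doteq s(P(x',y))\,P(s,x'y)$, and likewise for $\Eu$. We conclude by induction on $\ell(x)$.
\end{proof}

\subsection{The two contributions}
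We can now express $c_\chi$ in terms of the group $N$.

\begin{prop}\label{prop:local}
Choose any lifts $\dot x\in N_x(k)$ for $x\in\Om_\chi$. Let $\tau(x,y)\in\tT(k)$ be the product of $\dot x\dot y$ and the inverse of the lift of $xy$. Then $c_\chi$ is the class of
\[
(x,y,z)\mapsto(-1)^{|\Sigma(x,y,z)|}\cdot(\xi-x^{-1}\xi)\big(\tau(y,z)\big).
\]
\end{prop}

\begin{proof}
Choose a basis vector $v_x$ of the stalk of $\cL_x$ at $\dot x$. The two equivariant structures let the stalks of $\chi$ act on the stalks of $\cL_x$ from both sides. Comparing the two actions gives an isomorphism of character sheaves $\chi\cong x^*\chi$. So \eqref{eq:transport} shows that
\[
v_x\cdot\varepsilon(\tau)=(\xi-x^{-1}\xi)(\tau)\ \varepsilon(x(\tau))\cdot v_x.
\]
Define $m^N_{x,y}$ by $v_x\otimes v_y\mapsto\varepsilon(\tau(x,y))\cdot v_{xy}$. The two ways of multiplying three vectors give
\begin{align*}
(v_xv_y)v_z&=\varepsilon\big(\tau(x,y)\,\tau(xy,z)\big)\cdot v_{xyz},\\
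v_x(v_yv_z)&=(\xi-x^{-1}\xi)(\tau(y,z))\ \varepsilon\big(x(\tau(y,z))\,\tau(x,yz)\big)\cdot v_{xyz}.
\end{align*}
The arguments of $\varepsilon$ are equal, because $\tau$ is a $2$-cocycle. Hence
\[
c^N(x,y,z)=(\xi-x^{-1}\xi)(\tau(y,z)).
\]
By Lemma~\ref{lem:euler}, we may rescale the $m_{x,y}$ so that $P=\Eu$. Apply Lemma~\ref{lem:alternating} to $f(a)=\bar a$, with values in the multiplicative group of the fraction field of $R$. Then \eqref{eq:key} becomes $c(x,y,z)\,(-1)^{|\Sigma(x,y,z)|}=c^N(x,y,z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}(1)}\label{subsec:proofA}
We apply Proposition~\ref{prop:local} to the lifts $\dot x=n_x$. The character $\xi-x^{-1}\xi$ factors through $T$, and its restriction to $Z(G)$ is $\kappa^\vee(x)$. By Lemma~\ref{lem:tits}, the class $c_\chi$ is represented by the product of $\langle\kappa^\vee(x),e(\kappa(y),\kappa(z))\rangle$ and
\begin{equation}\label{eq:rest}
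(-1)^{|\Sigma(x,y,z)|}\prod_{a\in\Sigma(y,z)}(-1)^{\langle\xi-x^{-1}\xi,\,a^\vee\rangle}.
\end{equation}
It remains to show that \eqref{eq:rest} is a coboundary. Put
\[
f(a)=(-1)^{\lfloor\langle\xi,a^\vee\rangle\rfloor},\qquad u(x,y)=f(\Sigma(x,y)).
\]
If $a$ is not integral, then $f(-a)=-f(a)$. This applies to every $a\in\Sigma(x,y,z)$, because $x$ is minimal. Moreover, since $\xi-x^{-1}\xi$ is a character,
\[
f(a)=(-1)^{\langle\xi-x^{-1}\xi,\,a^\vee\rangle}f(xa)\qquad\text{for every }a.
\]
By Lemma~\ref{lem:alternating},
\[
\frac{u(y,z)\,u(x,yz)}{u(xy,z)\,u(x,y)}=(-1)^{|\Sigma(x,y,z)|}\,\frac{f(\Sigma(y,z))}{f(x\Sigma(y,z))}.
\]
The right side is \eqref{eq:rest}. \qed

\section{Pinnable groups}\label{sec:pinnable}

We first compute the cocycle $e$ for a good choice of pinning. This gives Theorem~\ref{thm:A}(2). To detect the resulting class, we restrict it to involutions built from the longest element of $W$.

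\subsection{The pinned cocycle}\label{subsec:e}
Let $\prod_iG_i$ be the simply connected cover of the derived group of $G$, with $G_i$ almost simple. For $i\in\cI$, let $z_i$ be the non-trivial central element of $G_i$. Let $w_i$ be the finite part of the non-trivial length zero element for $G_i^{ad}$. We use the same letter for an element of $G_i$ and for its images in $G$ and $G_i^{ad}$.

\begin{fact}[{\cite[Proposition~3.5, Theorem~4.4 and the proof of Theorem~5.5]{Li26}}]\label{fact:li}
There are an affine pinning $\cP$, a homomorphic section $\psi\colon\Om\ra N_G(T)(k[t,t^{-1}])$, and elements $\tau_i$ of the maximal torus of $G_i$ for $i\in\cI$, with the following properties.
\begin{enumerate}[(1)]
\item For $i\notin\cI$, the image of $\psi(\om)$ in $LG_i^{ad}$ preserves $\cP$.
\item For $i\in\cI$, this image is $(h_i\tau_i)^{\om_i}$, where $h_i\in LG_i^{ad}$ preserves $\cP$.
\item We have $\tau_i^2=1$ and $w_i(\tau_i)\,\tau_i=z_i$.
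\end{enumerate}
\end{fact}

Here $\tau_i$ is the correction to Tits' lift in \cite[Table~1]{Li26}. The last identity holds because Tits' lift of $w_i$ has square $1$, while the corrected lift has square $z_i$.

\begin{lem}\label{lem:e}
For the pinning of Fact~\ref{fact:li}, the extension \eqref{eq:pinned} has the cocycle
\[
e(\om,\om')=\prod_{i\in\cI}z_i^{\,\om_i\om'_i}.
\]
\end{lem}

\begin{proof}
Put $g_\om=\psi(\om)\prod_{i\in\cI}\tau_i^{\om_i}$. Its image in each $LG_i^{ad}$ preserves $\cP$, so $g_\om\in\tOm$. Since $\psi$ is a homomorphism,
\[
g_\om\,g_{\om'}=\psi(\om\om')\prod_{i\in\cI}w_i^{\om'_i}(\tau_i)^{\om_i}\,\tau_i^{\om'_i}.
\]
If $\om_i=\om_i'=1$, the $i$-th factor is $z_i$, and $(\om\om')_i=0$. In the other cases it is $\tau_i^{(\om\om')_i}$.
\end{proof}

For $\om^\vee\in\pi_1(G^\vee)$ we have $\langle\om^\vee,z_i\rangle=(-1)^{\om^\vee_i}$. So Theorem~\ref{thm:A}(2) follows from Theorem~\ref{thm:A}(1) and Lemma~\ref{lem:e}.

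\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:proofB}
Theorem~\ref{thm:A}(1) holds for every affine pinning, so (d) implies (a). Clearly (a) implies (b).

\emph{(b) implies (c).} Suppose that $\om$ and $\om^\vee$ have order $2$ and that $\sum_i\om_i\om_i^\vee$ is odd. Since $\om$ is torsion, it has a representative $\lambda\in\X_*$ in the span of the coroots. We take the unique such $\lambda$ that is dominant, and minuscule or zero in each simple factor. Let $w_0\in W$ be the longest element. Then $-w_0\lambda$ is the corresponding representative of $\om^{-1}=\om$. So $w_0\lambda=-\lambda$. In the same way, $\om^\vee$ has a representative $\mu\in\X^*$ with $w_0\mu=-\mu$.

Take $\xi=-\mu/2$ and $x'=t^\lambda w_0$. Then $x'^2=1$ and $x'\xi-\xi=\mu$, so $x'\in\extw_\chi$. Let $x$ be the image of $x'$ in $\Om_\chi=\extw_\chi/\Wo$. Then $x^2=1$, $\kappa(x)=\om$ and $\kappa^\vee(x)=\om^\vee$. For the cocycle \eqref{eq:explicit}, we get
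\begin{equation}\label{eq:detect}
c(x,x,x)\,c(x,1,x)=-1.
\end{equation}
The left side equals $1$ for every coboundary. So $c_\chi$ is not trivial.

\emph{(c) implies (d).} We use the pinning and the lifts of Lemma~\ref{lem:e}. The cocycle $e$ is symmetric, so $\tOm$ is commutative. Write $\Om$ as a direct sum of cyclic groups of infinite or prime power order. It suffices to lift each generator $\eta$ of finite order $r$ to an element of order $r$. Put $z=\prod_iz_i^{\eta_i}$. Then
\[
g_\eta^{\,r}=\prod_{j=1}^{r-1}e(\eta^j,\eta)=z^{\lfloor r/2\rfloor}.
\]
If $r$ is odd, then $z=1$. If $4$ divides $r$, then $z^{r/2}=1$. Finally let $r=2$. By (c), every character of $Z(G)$ of order $2$ is trivial on $z$. So $z=\zeta^2$ for some $\zeta\in Z(G)(k)$, and $g_\eta\zeta^{-1}$ has order $2$. \qed

\subsection{A counterexample}
The following example uses only Proposition~\ref{prop:local}. It does not depend on Fact~\ref{fact:li}.

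\begin{exmp}\label{exmp:main}
Let $G=(SL_2\times Sp_4)/\langle(-\Id,-\Id)\rangle$ and $\cG=LG$. Let $L_0$ be the standard coordinate for $SL_2$, and let $L_1,L_2$ be those for $Sp_4$. Then $\X_*$ is generated by $\Z^3$ and $\lambda=(\frac12,\frac12,\frac12)$. The lattice $\X^*$ consists of the integral combinations of the $L_j$ whose coefficients have even sum. The positive roots are
\[
2L_0,\qquad 2L_1,\qquad 2L_2,\qquad L_1+L_2,\qquad\alpha=L_1-L_2.
\]
The longest element $w_0$ acts by $-1$. Put
\[
\xi=\tfrac12(L_0+L_1),\qquad x=t^{-\lambda}w_0.
\]
Then $x^2=1$ and $x\xi-\xi=-(L_0+L_1)\in\X^*$, so $x\in\extw_\chi$.

The element $x$ acts on $V$ by $v\mapsto\lambda-v$. The first four positive roots take the value $1$ on $\lambda$, and $\alpha$ takes the value $0$. So $\alpha=0$ is the only root hyperplane that separates $A$ from $xA$. Since $\langle\xi,\alpha^\vee\rangle=\frac12$, the element $x$ is minimal. Thus $x\in\Om_\chi$ and $\Sigma(x,x,x)=\{\alpha\}$.

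In both $SL_2$ and $Sp_4$, the longest element has a lift with square $-\Id$, namely the matrix of the symplectic form. So $w_0$ has a lift $\dot w_0\in G$ with square $1$. Then $\dot x=t^{-\lambda}\dot w_0$ also has square $1$, and $\tau$ is trivial on the subgroup $\{1,x\}$. By Proposition~\ref{prop:local}, equation \eqref{eq:detect} holds. Hence $c_\chi$ is not trivial.

The semisimple element of $G^\vee$ attached to $\chi$ is the one in \cite[Theorem~4(3)]{Li26}, whose centralizer has no pinned splitting.
\end{exmp}

By Theorem~\ref{thm:A}, the class does not change if we pull $\chi$ back to a central extension of $LG$. The statements of \cite{DLYZ} are about a variant $\cM_\chi$ of $D_\chi$, in which sheaves are only required to be $\chi$-monodromic on the two sides. Their main theorem provides a monoidal functor $\Vect_{\Om_\chi}\ra\cM_\chi$ that sends each $x$ to the standard object $\Delta_x^{\mathrm{mon}}$. Here $\Vect_{\Om_\chi}$ is the category of $\Om_\chi$-graded vector spaces.

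\begin{cor}\label{cor:DLYZ}
Suppose that $c_\chi$ is not trivial.
\begin{enumerate}[(1)]
\item No monoidal functor $\Vect_{\Om_\chi}\ra\cM_\chi$ sends each $x$ to $\Delta_x^{\mathrm{mon}}$.
\item Let $H$ be a possibly disconnected reductive group, and let $I_H\subset LH$ be an Iwahori subgroup. No monoidal equivalence $D_\chi\cong D(I_H\backslash LH/I_H)$ preserves simple perverse sheaves.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Consider sheaves on $\cG$ that are $\chi$-monodromic on the left and $\chi$-equivariant on the right. The category $\cM_\chi$ acts on them from the left, and $D_\chi$ acts from the right. Let $\delta$ be the image of $\one$ in this bimodule category. Both $\Delta^{\mathrm{mon}}_x*\delta$ and $\delta*\IC_x$ are the perverse extension by zero of the rank one local system on $\tI x\tI$. Choose isomorphisms between them. A monoidal functor as in the statement gives isomorphisms
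\[
\delta*\IC_x*\IC_y\cong\Delta^{\mathrm{mon}}_x*\Delta^{\mathrm{mon}}_y*\delta\cong\Delta^{\mathrm{mon}}_{xy}*\delta\cong\delta*\IC_{xy}.
\]
The last object has endomorphism ring $E$. So the composite is $1*m_{x,y}$ for a unique isomorphism $m_{x,y}\colon\IC_x*\IC_y\ra\IC_{xy}$. The middle isomorphisms are associative, and hence so are the $m_{x,y}$. This contradicts the assumption.

(2) If $\ell(w)>0$, then $\IC_s*\IC_w\cong\IC_w[1]\oplus\IC_w[-1]$ in $D(I_H\backslash LH/I_H)$ for some simple $s$. So $\IC_w$ is not invertible. Thus an equivalence would send the $\IC_x$, for $x\in\Om_\chi$, to constant sheaves on cosets of $I_H$ in its normalizer. These have canonical and associative multiplication maps, so $c_\chi$ would be trivial.
\end{proof}

\section{Endoscopy for all blocks}\label{sec:endoscopy}

In this section we prove Theorem~\ref{thm:C}. We only use even shifts. So we regard $D_\chi$ as a graded monoidal category with $\Hom^\bullet(\cF,\cF')=\bigoplus_j\Hom(\cF,\cF'[2j])$, and there are no Koszul signs. Functors are $E$-linear and graded, and isomorphisms have degree zero.

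\subsection{Soergel categories}\label{subsec:soergel}
A semisimple complex is \emph{even} if it is a finite direct sum of objects $\IC_w[2j-\ell_\chi(w)]$, with $w\in\extw_\chi$ and $j\in\Z$. These complexes form $\cH_\chi$. Those that only involve $w\in\Wo$ form the neutral block $\cH_\chi^\circ$.

For $\sigma\in S_\chi$, let $a_\sigma>0$ be the corresponding affine root. The space $\X_*(\tT)\otimes E$, with the roots $\bar a_\sigma$ and the coroots $a_\sigma^\vee$, is a balanced realization of $(\Wo,S_\chi)$. Elias and Williamson \cite{EW16} attach to it a graded monoidal category with generating objects $B_\sigma$. Put $C_\sigma=B_\sigma(-1)$. We let $\cS_\chi$ be the category obtained from the $C_\sigma$ by taking tensor products, even shifts, finite sums and summands. For $J\subset S_\chi$, let $\cS_J$ be the category defined in the same way from $J$. We call $J$ \emph{finitary} if it generates a finite group.

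For a sequence $\underline\sigma=(\sigma_1,\dots,\sigma_n)$ in $S_\chi$, put $C_{\underline\sigma}=C_{\sigma_1}\cdots C_{\sigma_n}$. A subexpression $\mathbf e\in\{0,1\}^n$ has partial products $u_j=\sigma_j^{e_j}\cdots\sigma_n^{e_n}$, with $u_{n+1}=1$. Put $w(\mathbf e)=u_1$, and let $d(\mathbf e)$ be the number of $j$ with $\ell_\chi(\sigma_ju_{j+1})<\ell_\chi(u_{j+1})$.

\begin{fact}[\cite{EW16,EW23}]\label{fact:EW}
\begin{enumerate}[(1)]
\item The morphisms between the $C_{\underline\sigma}$ are generated by $R=\End^\bullet(\one)$, by Frobenius algebra structures on the $C_\sigma$, and by a braid morphism for each finitary pair. Each defining relation involves only a finitary set with at most three elements. Each generator outside $R$ spans the space of morphisms with its source, target and degree.
\item The $R$-module $\Hom^\bullet(C_{\underline\sigma},\one)$ is free. It has a basis with one element of degree $-2d(\mathbf e)$ for each $\mathbf e$ with $w(\mathbf e)=1$.
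\item After extending scalars to the fraction field of $R$ and adding summands, the category becomes semisimple.
\item If $J$ is finitary, then $\cS_J$ is the even part of the category of Soergel bimodules, with $C_\sigma=R\otimes_{R^\sigma}R$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S\S7--9]{LY20}}]\label{fact:LY}
Let $L$ be a connected reductive group over $k$ with maximal torus $\tT$, and let $\chi'$ be a character sheaf on $\tT$. The semisimple complexes in the neutral block of the Hecke category of $(L,\chi')$ are monoidally equivalent to the Soergel bimodules of the integral Weyl group. The equivalence respects shifts and the action of $R$, and it takes $\IC_\sigma[-1]$ to $R\otimes_{R^\sigma}R$ for each simple reflection $\sigma$ of this group.
\end{fact}

The group $\Om_\chi$ acts on $R$ and permutes $S_\chi$, compatibly with roots and coroots. So it acts on $\cS_\chi$. For a normalized $3$-cocycle $c$, the category $\cS_\chi\rtimes_c\Om_\chi$ is the direct sum of copies of $\cS_\chi$ indexed by $\Om_\chi$, with
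\[
(X,x)\otimes(Y,y)=(X\cdot x(Y),\,xy).
\]
The associativity constraint for objects in the copies $x,y,z$ is multiplication by $c(x,y,z)$. Up to equivalence, this category depends only on the class of $c$.

\subsection{Rigidity}
The next lemma is used twice, first to glue functors and then to make the result equivariant.

\begin{lem}\label{lem:rigid}
Let $J\subset S_\chi$, and let $F,F'\colon\cS_J\ra D_\chi$ be fully faithful monoidal functors. Suppose that they agree on $R$, and that $F(C_\sigma)\cong F'(C_\sigma)$ for all $\sigma\in J$. Then there is a unique monoidal isomorphism $F\cong F'$.
\end{lem}

\begin{proof}
The counit $\epsilon_\sigma$ spans $\Hom^0(C_\sigma,\one)$, and $\End^0(C_\sigma)=E$. So there is a unique isomorphism $F(C_\sigma)\cong F'(C_\sigma)$ that is compatible with $\epsilon_\sigma$. This proves uniqueness.

Use these isomorphisms to identify $F(C_{\underline\sigma})$ with $F'(C_{\underline\sigma})$. By Fact~\ref{fact:EW}(1), the images of a generator under $F$ and $F'$ differ by a scalar. We must show that all these scalars are $1$. This is true for $\epsilon_\sigma$. It is true for the unit of $C_\sigma$, since its composite with $\epsilon_\sigma$ is $\bar a_\sigma\neq0$. It is then true for the multiplication and the comultiplication, by the unit and counit axioms.

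Finally, compose a braid morphism with a counit on one strand. By the Jones--Wenzl relation of \cite{EW16}, the result is a linear combination of morphisms built from the Frobenius structures alone. So $F$ and $F'$ agree on it. It is non-zero, because the corresponding map of bimodules sends $1\otimes\dots\otimes1$ to $1\otimes\dots\otimes1$. Hence the last scalar is $1$ too.
\end{proof}

\subsection{The neutral block}
We now glue the equivalences of Fact~\ref{fact:LY}.

\begin{prop}\label{prop:neutral}
There is a fully faithful monoidal functor $F\colon\cS_\chi\ra D_\chi$ with essential image $\cH^\circ_\chi$. It is the identity on $R$, and $F(C_\sigma)\cong\IC_\sigma[-1]$. Every object of $\cH_\chi^\circ$ has zero stalks outside the double cosets indexed by $\Wo$.
\end{prop}

\begin{proof}
\emph{Step 1: finitary subsets.} Let $J$ be finitary. There is a point $v$ in the closure of $A_\chi$ that lies on exactly the walls in $J$ \cite[Ch.~V, \S3]{Bou02}. Choose $y\in\Wa$ such that $yA\subset A_\chi$ and $v$ lies in the closure of $yA$. Then $y$ is minimal for $\chi$. Put $\chi'=y^{-1}\chi$.

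The point $y^{-1}v$ defines a standard parahoric subgroup of $\cG$. Let $L$ be its Levi quotient. The complexes in $D_{\chi'}$ supported on this subgroup form the Hecke category of $(L,\chi')$. The integral Weyl group of $(L,\chi')$ has simple reflections $y^{-1}Jy$. By \eqref{eq:clean}, conjugation by $\IC_y$ is a monoidal equivalence $D_{\chi'}\ra D_\chi$ that sends $\IC_w$ to $\IC_{ywy^{-1}}$. It acts on $R$ by $y$. So Facts~\ref{fact:EW}(4) and~\ref{fact:LY} give a fully faithful monoidal functor $F_J\colon\cS_J\ra D_\chi$ which is the identity on $R$ and sends $C_\sigma$ to $\IC_\sigma[-1]$.

\emph{Step 2: gluing.} For $J'\subset J$, Lemma~\ref{lem:rigid} identifies the restriction of $F_J$ with $F_{J'}$. These identifications are transitive, because they are unique. So the images of the generating objects and morphisms do not depend on $J$. Each relation holds, since it holds in some $\cS_J$. This defines $F$.

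\emph{Step 3: standard filtrations.} For $J=\{\sigma\}$, we can choose $v$ on no other root hyperplane. Then $y^{-1}\sigma y$ is a simple reflection of $\Wa$. By \eqref{eq:clean}, Fact~\ref{fact:conv}(3) therefore holds with $\sigma$ and $a_\sigma$ in place of $s$ and $a$.

Put $\Delta'_w=\Delta_w[-\ell_\chi(w)]$ for $w\in\Wo$. If $\ell_\chi(\sigma w)>\ell_\chi(w)$, then $F(C_\sigma)*\Delta'_w$ is an extension of $\Delta'_w$ and $\Delta'_{\sigma w}$. Otherwise it is an extension of $\Delta'_w[-2]$ and $\Delta'_{\sigma w}[-2]$. By induction, $F(C_{\underline\sigma})$ is a successive extension of the objects
\begin{equation}\label{eq:filtration}
\Delta'_{w(\mathbf e)}[-2d(\mathbf e)],\qquad\mathbf e\in\{0,1\}^n.
\end{equation}

\emph{Step 4: $F$ is fully faithful.} The dual of $C_\sigma$ is a shift of $C_\sigma$, and monoidal functors preserve duals. So it suffices to consider the map
\[
\Hom^\bullet(C_{\underline\sigma},\one)\ra\Hom^\bullet(F(C_{\underline\sigma}),\one).
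\]
Let $\varphi\neq0$ lie in the source. By Fact~\ref{fact:EW}(2) and (3), there is $\varphi'\in\Hom^\bullet(\one,C_{\underline\sigma})$ with $\varphi\varphi'\neq0$ in $R$. Since $F$ is the identity on $R$, we get $F(\varphi)\neq0$. So the map is injective.

There are no morphisms of any degree from $\Delta'_w$ to $\one$ unless $w=1$. For $w=1$ they form $R$, which lies in even degrees. So the long exact sequences attached to \eqref{eq:filtration} break up. Hence the target is a free $R$-module, with one generator of degree $-2d(\mathbf e)$ for each $\mathbf e$ with $w(\mathbf e)=1$. By Fact~\ref{fact:EW}(2), the source and the target have the same finite dimension in each degree. So the map is bijective.

\emph{Step 5: the image.} The complex $F(C_{\underline\sigma})$ is semisimple by Fact~\ref{fact:conv}(4). By \eqref{eq:filtration}, its stalks vanish outside $\Wo$, and a summand $\IC_w[j]$ must have $j\equiv\ell_\chi(w)$ modulo $2$. So it lies in $\cH_\chi^\circ$.

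Now let $\underline\sigma$ be a reduced expression of $w\in\Wo$. Then $\Delta'_w$ occurs once in \eqref{eq:filtration}, and the other indices are smaller than $w$ in the Bruhat order of $\Wo$. They also have smaller length in $\extw$. Indeed, for an integral root $a>0$, both $\ell_\chi(s_au)>\ell_\chi(u)$ and $\ell(s_au)>\ell(u)$ mean that $u^{-1}a>0$. So $\tI w\tI$ is open in the support of $F(C_{\underline\sigma})$, and $\IC_w[-\ell_\chi(w)]$ is a summand. Since $\cS_\chi$ is closed under summands, this object lies in the essential image.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
By Theorem~\ref{thm:A}, we can choose the isomorphisms $m_{x,y}\colon\IC_x*\IC_y\ra\IC_{xy}$ so that their cocycle is exactly \eqref{eq:explicit}. Define
\[
\Psi\colon\cS_\chi\rtimes_c\Om_\chi\ra D_\chi,\qquad(X,x)\mapsto F(X)*\IC_x.
\]
By Proposition~\ref{prop:neutral} and \eqref{eq:clean}, the essential image of $\Psi$ is $\cH_\chi$, and $\Psi$ is fully faithful on each copy of $\cS_\chi$.

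The objects of $\cH_\chi^\circ$ have no stalks outside $\Wo$. By Verdier duality and the same statement for $\chi^{-1}$, they have no costalks outside $\Wo$ either. So $\Psi(X,x)$ is a successive extension of shifts of the $\Delta_w$ with $w\in\Wo x$, and also of shifts of the $\nabla_w$ with $w\in\Wo x$. Hence there are no morphisms between the images of different copies. Thus $\Psi$ is an equivalence onto $\cH_\chi$.

It remains to make $\Psi$ monoidal. For $x\in\Om_\chi$, consider the two monoidal functors
\[
Y\mapsto\IC_x*F(Y)*\IC_x^{-1}\qquad\text{and}\qquad Y\mapsto F(x(Y)).
\]
Both are fully faithful, act on $R$ by $x$, and send $C_\sigma$ to $\IC_{x\sigma x^{-1}}[-1]$. By Lemma~\ref{lem:rigid}, there is a unique natural isomorphism
\[
\theta_x\colon\IC_x*F(Y)\ra F(x(Y))*\IC_x
\]
that is compatible with tensor products in $Y$. By uniqueness, $m_{x,y}$ identifies $\theta_{xy}$ with the composite of $\theta_y$ and $\theta_x$. We define the monoidal structure of $\Psi$ as the composite
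\[
F(X)*\IC_x*F(Y)*\IC_y\xrightarrow{\ \theta_x\ }F(X\cdot x(Y))*\IC_x*\IC_y\xrightarrow{\ m_{x,y}\ }F(X\cdot x(Y))*\IC_{xy}.
\]
For three objects, the two properties of $\theta$ allow us to move the factors $\IC_x$, $\IC_y$ and $\IC_z$ to the right first. The associativity axiom for $\Psi$ then becomes \eqref{eq:c}. \qed

\begin{rem}\label{rem:scaling}
Let $r_\sigma\in E^\times$ be scalars with $r_\sigma=r_{\sigma'}$ whenever $\sigma,\sigma'\in S_\chi$ are conjugate in $\extw_\chi$. Theorem~\ref{thm:C} remains true, with the same proof, if we define $\cS_\chi$ using $r_\sigma\bar a_\sigma$ and $r_\sigma^{-1}a_\sigma^\vee$. Indeed, this realization is again balanced and $\Om_\chi$-equivariant, and the categories of bimodules in Fact~\ref{fact:EW}(4) do not change.
\end{rem}

\section{Quantum Langlands duality}\label{sec:duality}

Duality exchanges the homomorphisms $\kappa$ and $\kappa^\vee$. The cocycle \eqref{eq:explicit} is not symmetric in them, but we will see that its class is.

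\subsection{Levels and dual pairs}
Write $\xi=\xi_0+\nu$, where $\xi_0$ is fixed by $W$ and $\nu\in\X^*\otimes\Q$. The \emph{level} of $\xi$ is the $W$-equivariant linear map
\[
b\colon\X_*\otimes\Q\ra\X^*\otimes\Q\qquad\text{with}\qquad t^\lambda\xi_0=\xi_0+b(\lambda).
\]
For $x=t^\lambda w$ we have
\begin{equation}\label{eq:mu}
\mu:=x\xi-\xi=b(\lambda)+w\nu-\nu,
\end{equation}
and $x$ lies in $\extw_\chi$ if and only if $\mu\in\X^*$.

Let $\cG$ and $\cG^\vee$ be central extensions of $LG$ and $LG^\vee$ by $\Gm$. Let $\xi$ and $\xi^\vee$ be rational characters as in Section~\ref{subsec:characters}, both non-zero on $\Gm$, with character sheaves $\chi$ and $\chi^\vee$. We say that $(\cG,\xi)$ and $(\cG^\vee,\xi^\vee)$ are \emph{dual} if $b$ is invertible and, for some decompositions as above,
\[
b^\vee=-b^{-1}\qquad\text{and}\qquad\nu^\vee=b^{-1}(\nu).
\]

\subsection{Proof of Theorem~\ref{thm:D}(1)}
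The comparison of the Coxeter data is the one that underlies \cite[\S1.3]{DLYZ}. We include it in order to keep track of $\kappa$ and $\kappa^\vee$.

\emph{The groups.} For $x=t^\lambda w\in\extw_\chi$, put $x^\vee=t^\mu w$, with $\mu$ as in \eqref{eq:mu}. Then
\[
x^\vee\xi^\vee-\xi^\vee=-b^{-1}(\mu)+b^{-1}(w\nu-\nu)=-\lambda.
\]
So $x\mapsto x^\vee$ is a bijection $\extw_\chi\ra\extw_{\chi^\vee}$. It is a homomorphism, because $x\mapsto x\xi-\xi$ is a $1$-cocycle. It exchanges $\kappa_i$ and $\kappa_i^\vee$.

The integral reflections are the elements of $\extw_\chi$ with $w=s_\alpha$, $\lambda\in\Z\alpha^\vee$ and $\mu\in\Z\alpha$ for some root $\alpha$. This condition is the same on both sides. The affine isomorphism $v\mapsto b(v)+\nu$ between the two apartments intertwines $x$ and $x^\vee$. So it matches the integral hyperplanes. After composing with an element of $\Wo$, we may assume that it takes $A_\chi$ to $A_{\chi^\vee}$. This changes $x\mapsto x^\vee$ by an inner automorphism, which does not affect $\kappa_i$ or $\kappa_i^\vee$. We obtain identifications $S_\chi\cong S_{\chi^\vee}$ and $\Om_\chi\cong\Om_{\chi^\vee}$.

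\emph{The associators.} The set $\cI$ is the same for $G$ and $G^\vee$. By Theorem~\ref{thm:A}(2), the ratio of $c_\chi$ and $c_{\chi^\vee}$ is the image of
\[
\sum_{i\in\cI}\big(\kappa_i^\vee\cup\kappa_i\cup\kappa_i+\kappa_i\cup\kappa_i^\vee\cup\kappa_i^\vee\big)=\mathrm{Sq}^1\Big(\sum_{i\in\cI}\kappa_i\cup\kappa_i^\vee\Big)\in H^3(\Om_\chi,\Z/2\Z).
\]
The operation $\mathrm{Sq}^1$ is the connecting map for $1\ra\mu_2\ra\mu_4\ra\mu_2\ra1$. So this class becomes trivial with coefficients in $\mu_4\subset E^\times$. Hence $c_\chi=c_{\chi^\vee}$.

\emph{The categories.} Let $\tT^\vee\subset\cG^\vee$ be the preimage of the dual torus. Define an isomorphism
\[
j\colon\X^*(\tT)\otimes\Q\ra\X^*(\tT^\vee)\otimes\Q
\]
by $j=-b^{-1}$ on $\X^*\otimes\Q$ and $j(\xi_0)=\xi^\vee$. Since $j(x\xi_0)=\xi^\vee-\lambda=x^\vee\xi^\vee$, the map $j$ intertwines $x$ and $x^\vee$. We compose it with the same element of $\Wo$ as before.

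For $\sigma\in S_\chi$, the vector $j(\bar a_\sigma)$ spans the $(-1)$-eigenspace of $\sigma$ on the dual side. So it is a multiple of the corresponding simple root there. The multiple is the same for conjugate $\sigma$ and $\sigma'$. Indeed, some element of $\extw_\chi$ takes $a_\sigma$ to $a_{\sigma'}$, and it does the same on the dual side because the chambers match. So the two realizations differ by a rescaling as in Remark~\ref{rem:scaling}. Theorem~\ref{thm:C} now identifies $\cH_\chi$ and $\cH_{\chi^\vee}$ with the same crossed product. \qed

\subsection{Proof of Theorem~\ref{thm:D}(2)}
Here $\nu=0$, and $b$ need not be invertible. By Theorem~\ref{thm:A}(2), it suffices to show that for each $i\in\cI$, one of $\kappa_i$ and $\kappa_i^\vee$ vanishes on $\extw_\chi$.

Let $n$ be the rank of the $i$-th factor, so $n$ is even. Use the standard coordinates of \cite{Bou02} on its weights and coweights. Since $b$ is $W$-equivariant, it acts on this factor by a scalar $r\in\Q$. For $x\in\extw_\chi$, let $\lambda',\mu'\in\Q^n$ be the components of $\lambda$ and $\mu$ in this factor. Then $\mu'=r\lambda'$. Put
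\[
\Gamma=\Z^n\cup(\tfrac12+\Z)^n.
\]
Since $n$ is even, the sum of the coordinates of every element of $\Gamma$ is an integer.

In type $C_n$ we have $\lambda'\in\Gamma$ and $\mu'\in\Z^n$. Here $\kappa_i(x)=1$ if and only if $\lambda'\notin\Z^n$, and $\kappa_i^\vee(x)$ is the sum of the coordinates of $\mu'$ modulo $2$. Suppose that $\kappa_i$ is not identically zero. Then $r\in2\Z_{(2)}$. So for every $x$, the sum of the coordinates of $\mu'$ is an integer in $2\Z_{(2)}$. Hence $\kappa_i^\vee=0$.

In type $B_n$ we have $\lambda'\in\Z^n$ and $\mu'\in\Gamma$, and the descriptions of $\kappa_i$ and $\kappa_i^\vee$ are exchanged. If $\kappa_i^\vee$ is not identically zero, then $r\neq0$ and $r^{-1}\in2\Z_{(2)}$. The same argument gives $\kappa_i=0$. \qed

\end{document}
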